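\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability and index of anisotropic minimal surfaces]{On the Barbosa--do Carmo theorem and the Morse index of minimal surfaces for arbitrary elliptic integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an elliptic integrand on $\R^{3}$ and let $\mu$ be the normalized cone-volume measure of its Wulff shape, taken with respect to the centroid. Let $\Sigma$ be a nonplanar $F$-minimal surface with Gauss map $N$. We prove that $\Sigma$ is stable whenever $\mu(N(\Sigma))\leq1/6$, and that $1/6$ is the best constant valid for all integrands. We also prove that the Morse index of $\Sigma$ is at most $16d$ if $N$ covers the sphere at most $d$ times.

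These results extend theorems of J. L. Barbosa and M. do Carmo and of J. Tysk from the area to every elliptic integrand, with constants that do not depend on the integrand. No symmetry or pinching of $F$ is required. Both results come from an estimate of Alexandrov--Bakelman--Pucci type for the Hilbert--Brunn--Minkowski operator of a convex body. The same estimate gives a sharp Faber--Krahn inequality for this operator in $\R^{n}$, $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:\R^{3}\rightarrow\R$ be an \emph{elliptic integrand} (that is, $F$ is positively homogeneous of degree one, smooth away from the origin, and for each $u\in\Sp^{2}$ the restriction $B(u)$ of the Hessian of $F$ to $u^{\perp}$ is positive definite).

An oriented immersed surface $\Sigma$ with Gauss map $N$ is \emph{$F$-minimal} if it is a critical point of $\int_{\Sigma}F(N)\,dA$. Writing $B=B(N)$ and $A=dN$, this means that $\tr(BA)=0$. The second variation in the direction $fN$ is
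\begin{equation}
Q(f)=\int_{\Sigma}\left(\langle B\nabla f,\nabla f\rangle-\tr(BA^{2})f^{2}\right)dA,\qquad f\in C_{c}^{\infty}(\Sigma)\label{second}
\end{equation}
(see \cite{KP} or \cite{CL}). The surface is \emph{stable} if $Q\geq0$. Its \emph{Morse index} $\Ind(\Sigma)$ is the supremum of the dimensions of the subspaces on which $Q$ is negative definite.

In the case of the area, $F(u)=|u|$, both notions are controlled by the Gauss map. J. L. Barbosa and M. do Carmo \cite{BdC} proved that a minimal surface is stable if its Gauss image has area less than $2\pi$. D. Fischer-Colbrie \cite{FC} showed that a complete oriented minimal surface has finite index exactly when it has finite total curvature. J. Tysk \cite{T} then bounded the index by $7.69$ times the degree of the Gauss map (see also \cite{MR}, \cite{EM}). These results rely on the conformality of the Gauss map and on the geometry of the round sphere.

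The study of the Gauss map for general integrands goes back to H. Jenkins \cite{J}. Stable $F$-minimal surfaces were investigated by B. White \cite{W1} and F. H. Lin \cite{Lin}, and rotational examples by M. Koiso and B. Palmer \cite{KP}. Index estimates obtained by comparison with the round sphere have been given by T. Inoue \cite{I}.

The usual way to estimate \eqref{second} is to choose constants with $a\leq B\leq b$ and to compare with the Laplacian. This is how pinching conditions on $F$ enter \cite{Lin}, \cite{CL} and the recent min-max construction of A. De Rosa, A. Halavati and L. Wang \cite{DHW}. Such a comparison does give versions of the theorems of \cite{BdC} and \cite{T}. However, the admissible size of the Gauss image tends to zero, and the constant in the index bound tends to infinity, as $b/a\rightarrow\infty$. In particular nothing is left as $F$ approaches a crystalline energy. One is thus led to ask whether the two theorems hold with constants independent of $F$, and what is the best constant in the first one. We know of no earlier answer.

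In this paper we answer both questions. To do so we must measure the Gauss image in a way adapted to $F$, which we now describe.

The \emph{Wulff shape} of $F$ is the convex body
\[
W=\{x\in\R^{3}:\langle x,u\rangle\leq F(u)\text{ for all }u\in\Sp^{2}\}.
\]
Adding a linear function to $F$ translates $W$ and changes neither the $F$-minimal surfaces nor the form $Q$. We therefore \emph{always assume that the centroid of $W$ is the origin}. In particular $F>0$ on $\Sp^{2}$. Denoting by $\sigma$ the area measure of the sphere, the normalized \emph{cone-volume measure} of $W$ is
\[
d\mu=\frac{F\det B}{3|W|}\,d\sigma.
\]
Thus $\mu(\Omega)$ is the proportion of $W$ filled by the segments joining the origin to the points of $\partial W$ whose outer normal lies in $\Omega$. For instance, $\mu=\sigma/4\pi$ in the case of the area. If $K$ is the Gauss curvature of $\Sigma$, the measure of the Gauss image counted with multiplicity is
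\[
\mathcal{T}(\Sigma)=\frac{1}{3|W|}\int_{\Sigma}F(N)\,|K|\det B\,dA.
\]

Our main result is the following. Surfaces are smooth, connected and without boundary, but they need not be complete.

\begin{theorem}
\label{main}Let $F$ be an elliptic integrand and let $\Sigma$ be a nonplanar $F$-minimal surface immersed in $\R^{3}$ or in a flat $3$-torus.

\begin{enumerate}
\item[(a)] If $\mu(N(\Sigma))\leq1/6$, then $Q(f)>0$ for every nonzero $f\in C_{c}^{\infty}(\Sigma)$. In particular $\Sigma$ is stable.

\item[(b)] $\Ind(\Sigma)\leq16\,\mathcal{T}(\Sigma)$.
\end{enumerate}
Moreover, the constant in (a) is optimal: given $\varepsilon>0$, there are an even, rotationally symmetric elliptic integrand $F$ and an unstable embedded $F$-minimal surface $\Sigma\subset\R^{3}$ with $\mu(N(\Sigma))<1/6+\varepsilon$.
\end{theorem}

For the area, the theorem of \cite{BdC} gives (a) with $1/2$ in place of $1/6$. Hence the passage to arbitrary integrands costs exactly a factor of $3$. We do not claim that the constant $16$ is optimal.

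Since $\mu(N(\Sigma))\leq\mathcal{T}(\Sigma)$, part (a) gives a criterion in terms of the total anisotropic curvature:

\begin{corollary}
An $F$-minimal surface $\Sigma$ is stable provided that
\[
\int_{\Sigma}F(N)\,|K|\det B\,dA\leq\frac{|W|}{2}.
\]
\end{corollary}

Since $\mu$ is a probability measure, the integrand disappears from (b) as soon as the Gauss map has bounded multiplicity:

\begin{corollary}
\label{cor}If the Gauss map of an $F$-minimal surface $\Sigma$ takes almost every value at most $d$ times, then $\Ind(\Sigma)\leq16d$. In particular, a closed $F$-minimal surface of genus $g$ in a flat $3$-torus has index at most $16(g-1)$.
\end{corollary}

In the last assertion $d=g-1$, by the Gauss--Bonnet theorem and because $K\leq0$. Corollary \ref{cor} also applies to complete $F$-minimal surfaces of finite total curvature in $\R^{3}$, with $4\pi d=\int_{\Sigma}|K|\,dA$, since their Gauss map extends continuously to the compactified surface \cite{W2}.

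The proof of Theorem \ref{main} rests on an estimate for the Hilbert--Brunn--Minkowski operator of a convex body in $\R^{n}$ (Theorem \ref{abp} below). It also yields a sharp Faber--Krahn inequality for this operator, in which the extremal role is played by truncated cones (Theorem \ref{fk}).

\section{Proofs of the results}

We use the standard facts on support functions and surface area measures found in \cite{S}. The operator considered below is the one studied by A. Kolesnikov and E. Milman in \cite{KM}, up to sign.

For the next two theorems $F$ is an elliptic integrand on $\R^{n}$, $n\geq3$, whose Wulff shape $W$ has its centroid at the origin. A function $f$ on an open subset of $\Sp^{n-1}$ is identified with its homogeneous extension of degree one. We write $Df=\nabla f+fu$ for the Euclidean gradient of this extension and $D^{2}f=\nabla^{2}f+fI$ for the restriction of its Hessian to $u^{\perp}$. Then $B=D^{2}F$, and
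\[
d\mu=\frac{F\det B}{n|W|}\,d\sigma
\]
is a probability measure. The \emph{Hilbert--Brunn--Minkowski operator} is
\begin{equation}
\cL\varphi=\varphi-\frac{1}{n-1}\tr\left(B^{-1}D^{2}(F\varphi)\right).\label{L}
\end{equation}
The tensor $(\det B)B^{-1}$ is divergence free. Hence
\[
\cL\varphi=-\frac{\dv\left(F^{2}(\det B)B^{-1}\nabla\varphi\right)}{(n-1)F\det B},
\]
so that $\cL$ is symmetric and nonnegative in $L^{2}(\mu)$. For the same reason, the quadratic form
\[
\cQ(f)=\int_{\Sp^{n-1}}\left(\langle B^{-1}\nabla f,\nabla f\rangle-\tr(B^{-1})f^{2}\right)\det B\,d\sigma
\]
satisfies $\cQ(F\varphi)=n(n-1)|W|\int\varphi(\cL\varphi-\varphi)\,d\mu$. The first Dirichlet eigenvalue of $\cL$ on an open set $\Omega$ is therefore
\begin{equation}
\lambda_{1}(\Omega)=1+\inf_{0\neq f\in H_{0}^{1}(\Omega)}\frac{\cQ(f)}{(n-1)\int f^{2}F^{-1}\det B\,d\sigma}.\label{ray}
\end{equation}

We shall need $\cL$ on surfaces spread over the sphere. We say that a smooth map $N:M\rightarrow\Sp^{n-1}$ is \emph{admissible} in either of the following cases:

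\begin{enumerate}
\item[(i)] $M=\Sp^{n-1}$ and $N$ is the identity. We then set $Z=\varnothing$.

\item[(ii)] $n=3$, $M$ is a surface, and $N$ is a local diffeomorphism outside a closed discrete set $Z$. Each $p\in Z$ has arbitrarily small neighborhoods on which $N$ is a finite covering of a disk centered at $N(p)$, branched only at $p$, with $p$ as the only preimage of $N(p)$.
\end{enumerate}
We pull back $F$, $B$, $D$, $D^{2}$ and $\cL$ by $N$, keeping the same symbols. The three operators are defined on $M\setminus Z$. We denote by $\nu$ the positive measure on $M$ obtained by pulling back $\mu$.

Our first result is the basic estimate. Its proof is a contact set argument of Alexandrov--Bakelman--Pucci type. Arguments of this kind were used in \cite{BNV} to bound principal eigenvalues from below and in \cite{C} to prove the isoperimetric inequality.

\begin{theorem}
\label{abp}Let $N:M\rightarrow\Sp^{n-1}$ be admissible and let $U\subset M$ be open and relatively compact. Let $\varphi\in C^{\infty}(U)\cap C^{0}(\overline{U})$ satisfy $\varphi\leq0$ on $\partial U$ (which may be empty) and $m:=\max\varphi>0$. Assume that $\cL\varphi$ is bounded on $U\setminus Z$. Then there is a Borel set $E\subset\{\varphi>0\}\setminus Z$, on which $N$ is injective, such that for every $T>0$
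\begin{equation}
T-\frac{1}{m}\leq n\int_{0}^{T}(T-t)\int_{E}\varphi\,\big(1+t(\cL\varphi-\varphi)\big)_{+}^{n-1}\,d\nu\,dt.\label{est}
\end{equation}
\end{theorem}

\begin{proof}
For $p\in U$ with $\varphi(p)>0$, consider the affine function
\[
\ell_{p}(x)=\frac{F(N(p))-\langle x,N(p)\rangle}{F(N(p))\,\varphi(p)}.
\]
For $x$ in the interior of $W$ set $\tau(x)=\inf_{p}\ell_{p}(x)$. The numerator is bounded below by a positive constant depending on $x$, and $\varphi\leq0$ on $\partial U$. Hence $\tau(x)>0$ and the infimum is attained. We call a point where it is attained a \emph{contact point} of $x$. If $t=\tau(x)$, the function
\begin{equation}
G=F-tF\varphi-\langle x,N\rangle\label{G}
\end{equation}
is nonnegative on $U$ and vanishes at the contact points of $x$.

Let $p_{0}$ be a maximum point of $\varphi$. Since the centroid of $W$ is the origin, the mean value of $\ell_{p_{0}}$ on $W$ is $\ell_{p_{0}}(0)=1/m$. As $\tau\leq\ell_{p_{0}}$, we get
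\begin{equation}
\frac{1}{|W|}\int_{W}(T-\tau)_{+}\,dx\geq T-\frac{1}{m}.\label{lower}
\end{equation}
It remains to bound the left hand side from above.

We first claim that almost no $x$ has a contact point in $Z$. Let $p\in Z\cap U$ with $\varphi(p)>0$, and put $u_{0}=N(p)$. The set $C_{p}$ of those $x$ having $p$ as a contact point is convex, so it is enough to show that it has empty interior. Assume that $x$ is an interior point of $C_{p}$, and let $t$ and $G$ be as in \eqref{G}. For all small $y\perp u_{0}$ we have $x+y\in C_{p}$ and $\ell_{p}(x+y)=t$. Therefore $G\geq\langle y,N\rangle$ on $U$ for all such $y$. Denoting by $r$ the spherical distance to $u_{0}$, we conclude that $G\geq\delta\,r\circ N$ near $p$, for some $\delta>0$.

Take a small neighborhood of $p$ as in (ii), and let $v(u)$ be the sum of the values of $G$ at the preimages of $u$ in this neighborhood. The function $v$ is continuous on a disk centered at $u_{0}$ and smooth away from $u_{0}$. It satisfies $v(u_{0})=0$ and $v\geq\delta r$. By \eqref{L},
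\begin{equation}
\tr(B^{-1}D^{2}G)=(n-1)\big(1+t(\cL\varphi-\varphi)\big)\quad\text{on }U\setminus Z,\label{trace}
\end{equation}
so $\tr(B^{-1}\nabla^{2}v)$ is bounded on the punctured disk. Thus, for a large constant $C$, the function $v-Cr^{2}$ is a bounded supersolution of $\dv((\det B)B^{-1}\nabla\,\cdot\,)$ near $u_{0}$, except possibly at $u_{0}$. The Green function of this operator tends to $+\infty$ at its pole. Adding a small multiple of it, we see that the minimum principle holds for $v-Cr^{2}$ in spite of the puncture. For small $r_{0}$ we obtain
\[
v-Cr^{2}\geq\delta r_{0}-Cr_{0}^{2}>0\quad\text{on }\{0<r\leq r_{0}\}.
\]
This contradicts $v(u_{0})=0$ and proves the claim.

We now define $E$. Let $E_{0}$ be the set of points $p\in U\setminus Z$ such that $\varphi(p)>0$ and $\varphi(p)$ is the maximum of $\varphi$ on $\overline{U}\cap N^{-1}(N(p))$. This is a Borel set, because the maximum over a fiber is an upper semicontinuous function of the fiber. Cover $U\setminus Z$ by open sets $V_{1},V_{2},\ldots$ on each of which $N$ is a diffeomorphism onto its image, and put
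\[
E=\bigcup_{j}\Big((E_{0}\cap V_{j})\setminus N^{-1}\Big(\bigcup_{i<j}N(E_{0}\cap V_{i})\Big)\Big).
\]
Then $N$ is injective on $E$ and $N(E)=N(E_{0})$. A contact point maximizes $\varphi$ in its fiber, and any other maximizer in that fiber is also a contact point. By the claim, almost every $x\in W$ has a contact point in $E$.

Let $p\in E$ be a contact point of $x$ and let $t=\tau(x)$. Since $G$ has a minimum at $p$ and $G(p)=0$, we have $DG(p)=0$ and $D^{2}G(p)\geq0$. That is,
\[
x=\Psi(p,t):=D(F-tF\varphi)(p),\qquad D^{2}(F-tF\varphi)(p)\geq0.
\]
Use $u=N(p)$ as a local coordinate. The derivative of $\Psi$ with respect to $u$ is $D^{2}(F-tF\varphi)$, which maps $u^{\perp}$ into itself. The component of $\partial_{t}\Psi$ along $u$ is $-F\varphi$. By the arithmetic-geometric mean inequality and \eqref{trace}, at such a pair $(p,t)$ we have
\begin{align*}
|\det d\Psi| & =F\varphi\,\det D^{2}(F-tF\varphi)\\
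& \leq F\det B\cdot\varphi\,\big(1+t(\cL\varphi-\varphi)\big)_{+}^{n-1}.
\end{align*}
The map $\Psi$ sends the set of these pairs onto almost all of $W$, and $\tau(\Psi(p,t))=t$ on this set. The area formula then gives
\[
\int_{W}(T-\tau)_{+}\,dx\leq n|W|\int_{0}^{T}(T-t)\int_{E}\varphi\,\big(1+t(\cL\varphi-\varphi)\big)_{+}^{n-1}\,d\nu\,dt.
\]
Together with \eqref{lower}, this proves \eqref{est}.
\end{proof}

We turn to the Faber--Krahn inequality. For $q\geq0$ set
\[
\mu_{q}=\frac{1+2q+\cdots+nq^{n-1}}{(n+1)(1+q+\cdots+q^{n-1})^{2}},\qquad
\Lambda_{q}=\frac{n}{n+1}\cdot\frac{1+q+\cdots+q^{n}}{1+q+\cdots+q^{n-1}}.
\]
The numbers $\mu_{q}$ take every value in $(0,1/(n+1)]$. For $q=1$ we have $\mu_{q}=1/(2n)$ and $\Lambda_{q}=1$.

\begin{theorem}
\label{fk}Let $q\geq0$ and let $\Omega\subset\Sp^{n-1}$ be open. If $\mu(\Omega)\leq\mu_{q}$, then $\lambda_{1}(\Omega)\geq\Lambda_{q}$. Moreover, given $\varepsilon>0$, there are $F$ and $\Omega$ such that $\mu(\Omega)<\mu_{q}+\varepsilon$ and $\lambda_{1}(\Omega)<\Lambda_{q}+\varepsilon$.
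\end{theorem}

An open hemisphere $\{\langle u,e\rangle>0\}$ has $\lambda_{1}=1$, with eigenfunction $\langle u,e\rangle/F$. K. B\"or\"oczky and M. Henk \cite{BH} proved that its measure is at least $1/(2n)$. The case $q=1$ extends this bound from hemispheres to arbitrary domains. For even $F$ this case can also be derived from the spectral form of the logarithmic Brunn--Minkowski inequality considered in \cite{KM}, which we do not use.

\begin{proof}[Proof of Theorem \ref{fk}]
Put $I_{k}=\int_{0}^{1}s^{k}(1+(q-1)s)^{n-1}ds$ for $k=0,1$, and let $T=I_{0}/I_{1}$ and $\alpha=(q-1)/T$. Expanding $((1-s)+qs)^{n-1}$, we find
\[
I_{0}=\frac{1+q+\cdots+q^{n-1}}{n},\qquad I_{1}=\frac{1+2q+\cdots+nq^{n-1}}{n(n+1)}.
\]
Since also $I_{0}+(q-1)I_{1}=(1+q+\cdots+q^{n})/(n+1)$, we obtain
\[
\mu_{q}=\frac{I_{1}}{nI_{0}^{2}},\qquad\Lambda_{q}=1+\alpha.
\]

Assume that $\mu(\Omega)\leq\mu_{q}$ and $\lambda_{1}(\Omega)<\Lambda_{q}$. There is a smooth domain $U$ with $\overline{U}\subset\Omega$ and $\lambda:=\lambda_{1}(U)<\Lambda_{q}$. As $\Omega\neq\Sp^{n-1}$, the open set $\Omega\setminus\overline{U}$ is not empty, so $\mu(U)<\mu_{q}$. Let $\varphi$ be the positive first eigenfunction of $U$ with $\max\varphi=1$. At each point of $U$,
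\begin{align*}
\int_{0}^{T}(T-t)\,\varphi\,\big(1+t(\lambda-1)\varphi\big)_{+}^{n-1}dt
& =\int_{0}^{T}\!\!\int_{0}^{t\varphi}\big(1+(\lambda-1)s\big)_{+}^{n-1}ds\,dt\\
& \leq\int_{0}^{T}\!\!\int_{0}^{t}(1+\alpha s)^{n-1}ds\,dt\\
& =T^{2}(I_{0}-I_{1}).
\end{align*}
Theorem \ref{abp} gives
\[
\frac{I_{0}-I_{1}}{I_{1}}=T-1\leq n\,\mu(U)\,T^{2}(I_{0}-I_{1}).
\]
Hence $\mu(U)\geq\mu_{q}$, a contradiction.

For the second assertion we use rotationally symmetric integrands. Write $u=(\omega\sin\theta,\cos\theta)$ with $\omega\in\Sp^{n-2}$, and $DF(u)=(\rho(\theta)\omega,y(\theta))$. The eigenvalue of $B$ in the direction of the meridians is $-y^{\prime}/\sin\theta$, and the other eigenvalues equal $\rho/\sin\theta$. In particular $y$ is decreasing, and
\begin{equation}
\begin{split}
\cQ(f)= & \iint\rho^{n-2}(f_{\theta}^{2}-f^{2})\,d\theta\,d\omega\\
& +\iint\rho^{n-3}\Big(\frac{|\nabla_{\omega}f|^{2}}{\sin^{2}\theta}-(n-2)f^{2}\Big)|y^{\prime}|\,d\theta\,d\omega.
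\end{split}\label{rot}
\end{equation}

Consider the truncated cone
\[
W_{\infty}=\{(x^{\prime},x_{n}):1-T\leq x_{n}\leq1,\ |x^{\prime}|\leq1+\alpha(1-x_{n})\}.
\]
Its centroid is the origin, by the choice of $T$. Let $\theta_{0}\in(0,\pi)$ be given by $\cot\theta_{0}=\alpha$. On the cap $\{\theta<\theta_{0}\}$, the normalized cone-volume measure of $W_{\infty}$ consists of a single atom at the pole, of mass $1/(nTI_{0})=\mu_{q}$.

Mollify the support function of $W_{\infty}$ by rotations, add a small multiple of $|u|$, and recenter. This gives rotationally symmetric elliptic integrands $F_{j}$ whose Wulff shapes converge to $W_{\infty}$, and which are even if $q=1$. The surface area measures $\det B_{j}\,d\sigma$ and the cone-volume measures $\mu^{j}$ converge weakly to those of $W_{\infty}$. By convexity, $DF_{j}$ converges wherever the support function of $W_{\infty}$ is differentiable. Thus $\rho_{j}\rightarrow1$ boundedly on $(0,\theta_{0})$. Also $y_{j}\rightarrow1$ on $[0,\theta_{0})$, since $y_{j}(0)=F_{j}(e_{n})$.

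Take $0<\theta_{1}<\theta_{0}$, and let $\Omega=\{\theta<\theta_{1}\}$. Let $f=\sin(\theta_{1}-\theta)/\sin\theta_{1}$ on $\Omega$ and $f=0$ elsewhere. Since $\int_{0}^{\theta_{1}}|y_{j}^{\prime}|\,d\theta\rightarrow0$, formula \eqref{rot} gives $\cQ_{j}(f)\rightarrow|\Sp^{n-2}|\cot\theta_{1}$. The top face of $W_{\infty}$ is a unit ball of $\R^{n-1}$ at height $1$, so the denominator in \eqref{ray} tends to $|\Sp^{n-2}|$. Therefore
\[
\limsup_{j}\lambda_{1}^{j}(\Omega)\leq1+\cot\theta_{1},\qquad\limsup_{j}\mu^{j}(\Omega)\leq\mu_{q}.
\]
It suffices to take $\theta_{1}$ close to $\theta_{0}$ and $j$ large.
\end{proof}

From now on $n=3$. The following lemma, whose content is well known, transfers the second variation of an $F$-minimal surface to the operator $\cL$.

\begin{lemma}
\label{transfer}Let $\Sigma$ be a nonplanar $F$-minimal surface. Then its Gauss map is admissible, with $Z=\{K=0\}$ and $\nu(\Sigma)=\mathcal{T}(\Sigma)$. Set $\kappa=|K|\det B$ and write $F$ for $F(N)$. For $\varphi\in C_{c}^{\infty}(\Sigma)$ we have
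\begin{equation}
Q(F\varphi)=\int_{\Sigma}F^{2}\langle B\nabla\varphi,\nabla\varphi\rangle\,dA-2\int_{\Sigma}F\kappa\,\varphi^{2}\,dA,\label{ground}
\end{equation}
and
\begin{equation}
-\dv_{\Sigma}(F^{2}B\nabla\varphi)=2F\kappa\,\cL\varphi\quad\text{on }\Sigma\setminus Z.\label{pull}
\end{equation}
If $N$ is a diffeomorphism onto its image, then $Q(f\circ N)=\cQ(f)$ for all $f\in C_{c}^{\infty}(N(\Sigma))$.
\end{lemma}

\begin{proof}
Near a point $p$, write $\Sigma$ as the graph of a function $h$ over $T_{p}\Sigma$. Then $h$ solves an elliptic equation $a^{ij}(Dh)h_{ij}=0$ with smooth coefficients. By unique continuation, $h$ does not vanish to infinite order at $p$ (see \cite{B}). After a linear change of coordinates, the first nonzero term of its Taylor series is a harmonic polynomial $\operatorname{Re}(cz^{k+1})$ with $k\geq1$. It follows that $K<0$ in a punctured neighborhood of $p$, and that $N$ is a $k$-sheeted covering near $p$, branched at most at $p$. Thus $N$ is admissible, and $d\nu=F\kappa\,dA/(3|W|)$.

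Since $\tr(BA)=0$, the Cayley--Hamilton theorem gives $(BA)^{2}=\kappa I$, that is, $ABA=\kappa B^{-1}$. Hence, for a function $f$ on the sphere,
\[
\langle B\nabla(f\circ N),\nabla(f\circ N)\rangle=\kappa\langle B^{-1}\nabla f,\nabla f\rangle,\qquad\tr(BA^{2})=\kappa\tr(B^{-1}).
\]
As $\kappa\,dA$ is the pull back of $\det B\,d\sigma$, this proves the last assertion.

Applying that assertion on small open subsets of $\Sigma\setminus Z$, we see that the Jacobi operator $Jf=\dv_{\Sigma}(B\nabla f)+\tr(BA^{2})f$ equals $\kappa\tr(B^{-1}D^{2}f)$ there. By \eqref{L},
\[
J(F\varphi)=2\kappa(\varphi-\cL\varphi)\quad\text{on }\Sigma\setminus Z.
\]
In particular $JF=2\kappa$, and by continuity this holds on all of $\Sigma$. Now \eqref{ground} and \eqref{pull} follow from the identity
\[
FJ(F\varphi)=\dv_{\Sigma}(F^{2}B\nabla\varphi)+\varphi F\,JF.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
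Let $U\subset\Sigma$ be a relatively compact domain with smooth boundary, or $U=\Sigma$ if $\Sigma$ is closed. Consider the eigenvalue problem
\[
-\dv_{\Sigma}(F^{2}B\nabla\varphi)=2\lambda F\kappa\,\varphi\quad\text{in }U,\qquad\varphi|_{\partial U}=0.
\]
The weight $F\kappa$ is smooth, bounded on $U$ and positive almost everywhere. Hence the problem has a discrete spectrum $0\leq\lambda_{1}<\lambda_{2}\leq\cdots$, with eigenfunctions $\varphi_{i}\in C^{\infty}(\overline{U})$ which are orthonormal in $L^{2}(U,\nu)$, and with $\varphi_{1}>0$ in $U$. By \eqref{pull}, $\cL\varphi_{i}=\lambda_{i}\varphi_{i}$ on $U\setminus Z$. By \eqref{ground} and the min-max principle, if $Q\leq0$ on a subspace of $C_{c}^{\infty}(U)$ of dimension $k$, then $\lambda_{k}\leq1$.

We first prove (a). Assume that $\mu(N(\Sigma))\leq1/6$ and that $Q(f)\leq0$ for some nonzero $f\in C_{c}^{\infty}(\Sigma)$. Choose $U$ containing the support of $f$, so that $\lambda_{1}\leq1$. The function $\varphi=\varphi_{1}/\max\varphi_{1}$ satisfies $\cL\varphi-\varphi\leq0$. Applying Theorem \ref{abp} with $T=2$, and recalling that $N$ is injective on $E$, we get
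\[
1\leq3\,\nu(E)\int_{0}^{2}(2-t)\,dt=6\,\nu(E)\leq6\,\mu(N(U)).
\]
On the other hand, $N(\Sigma)$ is a proper open subset of $\Sp^{2}$ and $N(\overline{U})$ is a compact subset of it. Thus $\mu(N(U))<\mu(N(\Sigma))\leq1/6$, a contradiction.

We now prove (b). It is enough to show that $\lambda_{k}\leq1$ implies $k\leq16\,\nu(U)$. Assume then that $\lambda_{k}\leq1$. We claim that
\begin{equation}
\max_{\overline{U}}\varphi^{2}\leq16\int_{U}\varphi^{2}\,d\nu\qquad\text{for every }\varphi=\sum_{i=1}^{k}c_{i}\varphi_{i}.\label{sup}
\end{equation}
We may suppose that $\max\varphi=\max|\varphi|=1$. Put $S=\int_{U}\varphi^{2}\,d\nu$ and $w=\cL\varphi-\varphi$. We have
\[
\int_{U}w(w+\varphi)\,d\nu=\sum_{i=1}^{k}\lambda_{i}(\lambda_{i}-1)c_{i}^{2}\leq0,
\]
while $w(w+\varphi)\geq-\varphi^{2}/4$ at every point. Splitting the integral into the set $\{\varphi>0,\ w>0\}$ and its complement, we deduce that
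\begin{equation}
\int_{\{\varphi>0\}}(\varphi w_{+}+w_{+}^{2})\,d\nu\leq\frac{S}{4}.\label{wplus}
\end{equation}

We apply Theorem \ref{abp} to $\psi=\varphi-1/3$, for which $m=2/3$ and $\cL\psi-\psi=w+1/3$. On the corresponding set $E$ we have $1/3<\varphi\leq1$, and therefore
\[
\psi\leq\tfrac{3}{4}\varphi^{2},\qquad\psi\leq\tfrac{2}{3}\varphi,\qquad\psi\leq\tfrac{2}{3}.
\]
For $0\leq t\leq5/2$ it follows that, on $E$,
\begin{align*}
\psi\Big(1+\frac{t}{3}+tw\Big)_{+}^{2}
& \leq\frac{3}{4}\Big(1+\frac{t}{3}\Big)^{2}\varphi^{2}+\frac{4t}{3}\Big(1+\frac{t}{3}\Big)\varphi w_{+}+\frac{2t^{2}}{3}w_{+}^{2}\\
& \leq\frac{3}{4}\Big(1+\frac{t}{3}\Big)^{2}\varphi^{2}+\frac{4t}{3}\Big(1+\frac{t}{3}\Big)(\varphi w_{+}+w_{+}^{2}).
\end{align*}
By \eqref{wplus}, the integral of the right hand side over $E$ is at most
\[
\Big(\frac{3}{4}+\frac{5t}{6}+\frac{7t^{2}}{36}\Big)S.
\]
Taking $T=5/2$ in \eqref{est}, we obtain
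\[
1\leq3\Big(\frac{3T^{2}}{8}+\frac{5T^{3}}{36}+\frac{7T^{4}}{432}\Big)S\leq15.5\,S,
\]
which proves \eqref{sup}.

We conclude with a counting argument of P. Li \cite{Li}. Given $p\in U$, apply \eqref{sup} with $c_{i}=\varphi_{i}(p)$ and evaluate the left hand side at $p$. This yields $\sum_{i=1}^{k}\varphi_{i}(p)^{2}\leq16$. Integration with respect to $\nu$ gives $k\leq16\,\nu(U)$, and (b) is proved.

It remains to show that the constant $1/6$ is optimal. Take the even integrands $F_{j}$ from the proof of Theorem \ref{fk}, with $n=3$ and $q=1$. Then $W_{\infty}$ is the cylinder of radius $1$ and height $2$. Its normalized cone-volume measure has an atom of mass $1/6$ at each pole, and the remaining mass is spread uniformly on the equator. We have $\rho_{j}\rightarrow1$ boundedly and almost everywhere, and $|y_{j}^{\prime}|\,d\theta$ converges weakly to twice the Dirac mass at $\theta=\pi/2$.

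Let $\eta\geq0$ be a smooth function which is supported in a small disk centered on the equator and is positive at its center. For $c>0$ and $0<\theta_{1}\leq\pi/2$, put
\[
f=\eta+c\,\sin\big((\theta_{1}-\theta)_{+}\big).
\]
By \eqref{rot}, $\cQ_{j}(f)$ converges to
\[
\cQ_{\infty}(f)=\iint(f_{\theta}^{2}-f^{2})\,d\theta\,d\omega+2\int_{\{\theta=\pi/2\}}(f_{\omega}^{2}-f^{2})\,d\omega.
\]
If $\theta_{1}=\pi/2$, then $f=\eta+c(\cos\theta)_{+}$, and an integration by parts in $\theta$ gives
\[
\cQ_{\infty}(f)=\cQ_{\infty}(\eta)-2c\int_{\{\theta=\pi/2\}}\eta\,d\omega.
\]
Fix $c$ so large that this number is negative. By continuity, $\cQ_{\infty}(f)<0$ for some $\theta_{1}<\pi/2$, which we also fix. The support of $f$ now meets the equator only in a short arc, and it misses the south pole. If the disk was chosen small enough, this support has an open neighborhood $\Omega$ whose closure has measure less than $1/6+\varepsilon$ with respect to the cone-volume measure of $W_{\infty}$. Hence, for $F=F_{j}$ with $j$ large,
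\[
\mu(\Omega)<\frac{1}{6}+\varepsilon\qquad\text{and}\qquad\cQ(f)<0.
\]
Points have zero capacity in $\Sp^{2}$. We may therefore replace $f$ by a smooth function with compact support in a connected component $\Omega^{\prime}$ of $\Omega\setminus\{\pm e_{3}\}$, keeping $\cQ(f)<0$.

Finally we use the anisotropic catenoid (see \cite{KP}). With $DF=(\rho\omega,y)$ as before, define
\[
X(\theta,\omega)=\Big(\frac{\omega}{\rho(\theta)},\,-\int_{\pi/2}^{\theta}\frac{y^{\prime}(s)}{\rho(s)^{2}}\,ds\Big),\qquad0<\theta<\pi.
\]
Then $X_{\theta}=-\rho^{-2}(DF)_{\theta}$ and $X_{\omega}=\rho^{-2}(DF)_{\omega}$. Thus $X$ is an immersion with unit normal $u=(\omega\sin\theta,\cos\theta)$, and it is an embedding because its height is strictly monotone in $\theta$. The eigenvalues of $BA$ are $\pm\rho^{2}$, so $X$ is $F$-minimal. The surface $\Sigma=X(\Omega^{\prime})$ has Gauss image $\Omega^{\prime}$, and by Lemma \ref{transfer} we have $Q(f\circ N)=\cQ(f)<0$. Hence $\Sigma$ is unstable, and the proof is complete.
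\end{proof}

\end{document}
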